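\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,times}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\S{{\cal S}}
\def\1{{\bf 1}}
\def\bX{{\bf X}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\title{High-Rank Matrix Completion \\ from Polynomially Many Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the completion of an $n\times N$ matrix whose columns are drawn from a union of $k$ subspaces of dimension at most $r$. Such a matrix can have full rank. Eriksson, Balzano and Nowak showed that on the order of $r\log^2n$ random entries per column are enough, but for small $r$ their guarantee requires $n^{\Omega(\log n)}$ columns. Under incoherence, separation and anti-concentration assumptions, we recover the subspaces and any given column exactly from $O(r\log(nk))$ entries per column and $O(k^2n)+H^{O(1)}\log n$ columns, in time $(nH)^{O(1)}$. Here $H\le 2kre^r$ always, and $H=O(kr)$ when the columns are uniform on spheres or have independent subgaussian coefficients. In those models the algorithm is polynomial in all of $n$, $k$ and $r$. The main tool is a test that compares two incomplete columns even when they have no observed row in common.
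\end{abstract}

\section{Introduction}

Let $\bX$ be a real $n\times N$ matrix, each column of which lies in one of $k$ unknown subspaces of dimension at most $r$. Each entry is revealed independently with probability $p$, and we wish to recover the others. The number $k$ may be much larger than $n$. If the subspaces were known, about $r\log(nk)$ entries would determine a column. How many columns does it take to learn the subspaces when each column has only this many entries?

Eriksson, Balzano and Nowak \cite{ebn} gave a procedure for $p\ge Cr\log^2(n)/n$. It compares columns on the rows where both are observed. Such overlaps are rare, and their theorem asks for more than
\[
(nk\epsilon_0^{-r})^{\mu_0^2\log(1/p)}
\]
columns, where $\epsilon_0$ measures separation and $\mu_0$ coherence. This is superpolynomial in $n$ as soon as $p\to0$, and it is exponential in $r$. Our main result is that
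\begin{equation}\label{eq:intro}
p\ \ge\ C\,\frac rn\log(nk),\qquad N\ \ge\ Ck^2n+H^C\log n
\end{equation}
suffice for an efficient procedure. The constant $C$ depends on coherence, separation and anti-concentration. The quantity $H$ does not depend on $n$, and it is $O(kr)$ in the usual random models for the columns. To our knowledge, no earlier algorithm was proved to work with $r\,\mathrm{polylog}(nk)$ entries per column and with time and number of columns polynomial in $n$, $k$ and $r$.

\subsection{Connections to Low-Rank Completion}
An incoherent $n\times n$ matrix of rank $r$ can be completed from $O(r\log n)$ entries per column \cite{hariri,yan}, and this order is necessary \cite{ct}. The rank of $\bX$ can be $\min\{kr,n\}$, so applying this theory directly costs $k$ times as many entries per column, or all of them. For $k\le n^{O(1)}$, the rate in (\ref{eq:intro}) is of the same order as for a single known subspace.

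\subsection{Connections to Subspace Clustering}
Completing $\bX$ amounts to subspace clustering with missing data. For generic data, about $n^{r+1}$ columns per subspace were shown to identify the subspaces in \cite{pnb}. Pimentel-Alarc\'on and Nowak \cite{pn} reduced this to $O(rn)$, with $O(\max\{r,\log n\})$ entries per column. Their result gives no efficient way to find the subspaces. Guarantees for sparse subspace clustering \cite{cjw,tv} concern efficient algorithms, but allow only a fraction of roughly $1/r$ of the entries to be \emph{missing}. The degree-$d$ tensorization of \cite{ladmc} identifies the lifted subspace from about $k^{1/d}r$ entries per column, assuming that observation patterns are repeated many times. Recent methods such as \cite{ljp} are supported by experiments.

\subsection{Related Work}
The plan of choosing seeds, forming neighborhoods, pruning and completing comes from \cite{ebn}. Our first step is a variant of spectral estimation for unbalanced incomplete matrices \cite{cai}.

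The main borrowed idea is due to Li and Liu \cite{ll}. To cluster mixtures of translates of one distribution, they represent high tensor powers by nested projections and apply these to the difference of two samples. See \cite{dk,dd} for developments; \cite{dd} also uses tensor products of independent noisy copies of a vector. In our problem the components may all have mean zero, and the noise caused by missing entries depends on the column. We handle these two difficulties with a complex combination of two columns and with a maximum over subsets of noisy copies. For complete Gaussian data, \cite{abbks} clusters subspaces in time $n^{O(1)}f(k)$ for some function $f$, without our separation assumption.

\subsection{Sketch of Methodology}
The observed entries of a column are split into independent \emph{views}, each an unbiased estimate of the whole column. The procedure then has five steps.

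\medskip\noindent{\bf Global Subspace.} Second moments give a subspace of dimension at most $kr$ that nearly contains all $k$ subspaces. The next three steps work inside it, so the number of columns they need hardly depends on $n$ (Section~\ref{sec:global}).

\medskip\noindent{\bf Local Neighborhoods.} Columns $x$ and $y$ are declared neighbors if a compressed tensor power of $x-y$, or of $x+\sqrt{-1}\,y$, appears small (Section~\ref{sec:nbr}).

\medskip\noindent{\bf Local Subspaces.} The second moment of the neighbors of each seed gives a candidate subspace (Section~\ref{sec:local}).

\medskip\noindent{\bf Subspace Refinement.} The candidates are pruned to one approximation of each true subspace (Section~\ref{sec:refine}).

\medskip\noindent{\bf Full Matrix Completion.} The approximations sort fresh columns without error, and low-rank completion then gives the exact subspaces (Section~\ref{sec:full}).

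\medskip\noindent Section~\ref{sec:limits} discusses lower bounds and what remains open.

\section{Key Assumptions and Main Result}

The columns of $\bX$ are independent copies of a random vector $x$ with a hidden label $\ell(x)\in\{1,\dots,k\}$. We write $P_i$ for the orthogonal projection onto $\S_i\subset\R^n$, and $\|\cdot\|$ for the Euclidean or spectral norm. Fix $0<\epsilon_0,\nu_0\le1$ and $\mu_0,\mu_1\ge1$.
\begin{description}
\item[A1.] If $\ell(x)=i$ then $x\in\S_i$, where $1\le r_i:=\dim\S_i\le r<n$. Also $\|x\|\le1$ and $w_i:=\P(\ell(x)=i)\ge\nu_0/k$.
\item[A2.] $\|P_ie_a\|^2\le\mu_0r/n$ for every $i$ and every coordinate vector $e_a$, and $\|x\|_\infty^2\le\mu_1/n$.
\item[A3.] Let $F_i$ be the event that $\ell(x)=i$ and $\dist(x,\S_j)\ge\epsilon_0$ for all $j\ne i$. For every $i$:
\begin{description}
\item[(i)] $\P(F_i\mid\ell(x)=i)\ge\nu_0$.
\item[(ii)] $\P(|\langle v,x\rangle|\le s/\sqrt r\mid\ell(x)=i)\le s/\nu_0$ for all unit $v\in\S_i$ and $s>0$.
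\end{description}
\end{description}
Since $|x_a|\le\|P_ie_a\|$, we may assume $\mu_1\le\mu_0r$. The subspaces may intersect and need not be generic.

These assumptions follow those of \cite{ebn}, with three differences. We do not ask that differences of columns be incoherent. We bound the two factors $w_i$ and $\P(F_i\mid\ell(x)=i)$ separately, where \cite{ebn} bounds their product. Finally, \cite{ebn} assumes that any $r_i$ columns span $\S_i$ and that small balls have mass at least $\nu_0\epsilon_0^r/k$. We drop the condition on balls and use {\bf A3}(ii), a quantitative form of the spanning condition. Neither set of assumptions implies the other.

Let $\kappa\in[1,\infty]$ be such that, for each $i$, the law of $x$ given $\ell(x)=i$ is at most $\kappa$ times the law of a vector $A_i\xi/\sqrt r$. Here $A_i$ is an $n\times r$ matrix with $\|A_i\|\le1$, and $\xi$ has independent coordinates with $\E e^{s\xi_a}\le e^{s^2/2}$ for all real $s$. The law of $\xi$ may depend on $i$. The value $\kappa=\infty$ is always allowed, so this is not a further assumption. Put
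\[
H:=2kr\min\{\kappa,e^r\}.
\]

\begin{theorem}\label{thm:main}
For every $\beta\ge1$ there is $C=C(\epsilon_0,\nu_0,\beta)$ with the following property. Assume {\bf A1}--{\bf A3}, and let each entry of $\bX$ be observed independently with probability
\begin{equation}\label{eq:p}
p\ \ge\ C\,\frac rn\,\big(\mu_0\log(nk)+\mu_1\big).
\end{equation}
Suppose that
\begin{equation}\label{eq:N}
N\ \ge\ C\,\frac{kr\log(nk)}{p}\Big(1+\frac{\mu_1kr}{np}\Big)+H^C\log n .
\end{equation}
Then, for any given column, with probability at least $1-(nk)^{-\beta}$ the procedure below finds $\S_1,\dots,\S_k$ exactly and completes that column exactly. It takes time $(nH)^C$, plus time polynomial in $n$ and $k$ for each column completed.
\end{theorem}

By (\ref{eq:p}), the first term of (\ref{eq:N}) is at most $2k^2n$. If $N$ is polynomial in $nk$, a larger $\beta$ and a union bound complete the whole matrix. The procedure is given $p$ and the parameters above. As usual, we treat real arithmetic, eigendecompositions and convex programs as exact.

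For the semi-random model of \cite{sc} the theorem takes the following form.

\begin{corollary}\label{cor:sphere}
Suppose each $\S_i$ has dimension $r$ and $\|P_ie_a\|^2\le\mu_0r/n$. Suppose $w_i\ge\nu_0/k$, the columns with label $i$ are uniform on the unit sphere of $\S_i$, and {\bf A3}(i) holds. Then the conclusion of Theorem~\ref{thm:main} holds, in time $(nk)^C$, provided
\[
p\ge C\mu_0r\log(nk)/n\qquad\mbox{and}\qquad N\ge Ck^2n+(2kr)^C\log n .
\]
\end{corollary}

Here {\bf A3}(i) holds, for example, if all principal angles between different subspaces are at least $\arcsin\epsilon_0$.

From now on $C$ and $c$ are positive constants that depend only on $\epsilon_0,\nu_0,\beta$ and may change from line to line. The constant in (\ref{eq:p}) is chosen last. ``With high probability'' means with probability at least $1-(nk)^{-\beta-4}$. Each step uses fresh columns and is analyzed conditionally on the success of the earlier steps. We set
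\[
\eta:=\epsilon_0/20,\qquad\lambda_0:=\nu_0^6/(8kr).
\]

We use two standard tools. The first is the matrix Bernstein inequality \cite{tropp}. If $Y_j$ are independent centered $d\times d$ matrices with $\|Y_j\|\le b$, and $\sum\E Y_jY_j^T$ and $\sum\E Y_j^TY_j$ have norm at most $v$, then
\[
\P\Big(\Big\|\sum Y_j\Big\|\ge s\Big)\le2d\exp\Big(\frac{-s^2}{2v+2bs/3}\Big).
\]
The second is the median of means \cite{lm}. It estimates $\E Y$ to within $\epsilon$, with probability $1-\delta$, from $O((1+B\epsilon^{-2})\log(2/\delta))$ copies of $Y$ when $\E|Y|^2\le B$. Applied entrywise, it gives the following.
\begin{description}
\item[(E)] A Hermitian matrix of size at most $H^C$, whose entries have unbiased estimators of second moment at most $H^C$, can be estimated to within $H^{-C}$ in spectral norm from $H^{C'}\log n$ samples. Any prescribed failure probability $(nH)^{-C}$ can be achieved.
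\end{description}

The next lemma is the splitting device of \cite{clmw}. We write $x_\omega$ for $x$ with the entries outside $\omega$ set to zero.

\begin{lemma}\label{lem:views}
For any $T\ge1$, one observed column $x$ yields $T$ \emph{views} $z=q^{-1}x_\omega$, where $q\ge p/T$. The $T$ sets $\omega$ are independent of each other and of $x$, and contain each index independently with probability $q$. Each view satisfies $\E[z\mid x]=x$ and $\mathrm{Cov}(z\mid x)\preceq\frac{\mu_1}{nq}I$.
\end{lemma}
\begin{proof}
Define $q$ by $(1-q)^T=1-p$. Give each unobserved index $T$ zero bits. Give each observed index $T$ independent Bernoulli$(q)$ bits, conditioned on not all being zero. All the bits are then independent Bernoulli$(q)$, and they define the sets. The covariance is diagonal with entries $x_a^2(1-q)/q$.
\end{proof}

\begin{lemma}\label{lem:mass}
If an event $E$ implies $\ell(x)=i$, then $\E[xx^T\1_E]\succeq\frac{\nu_0^2}{8r}\P(E)^3P_i$. Moreover $\E[xx^T\1_{F_i}]\succeq\lambda_0P_i$.
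\end{lemma}
\begin{proof}
Let $a=\P(E\mid\ell(x)=i)$ and let $v\in\S_i$ be a unit vector. Apply {\bf A3}(ii) with $s=a\nu_0/2$. With conditional probability at least $a/2$, the event $E$ occurs and $\langle v,x\rangle^2>s^2/r$. Hence $\E[\langle v,x\rangle^2\1_E]\ge w_ia^3\nu_0^2/(8r)$. Both claims follow, since $w_ia^3\ge\P(E)^3$.
\end{proof}

\section{Global Subspace}\label{sec:global}

Let $\tau_0=\eta^2\lambda_0/2$. Take two views $z,z'$ of each of $N_1$ columns, where $N_1$ is of the order of the first term of (\ref{eq:N}). Form $zz'^T$, replacing it by zero if either view has squared norm above $2/q$. Let $\widehat\Sigma$ be the symmetric part of the average. Let $V$ be the span of its eigenvectors with eigenvalue above $\tau_0/2$, and let $\Pi$ be the projection onto $V$.

\begin{lemma}\label{lem:global}
With high probability, $\dim V\le kr$ and $\|(I-\Pi)P_i\|\le\eta$ for all $i$.
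\end{lemma}
\begin{proof}
Put $\Sigma=\E xx^T=\E zz'^T$ and $G=\Sigma+\tau_0I$. Let $Y$ be $G^{-1/2}zz'^TG^{-1/2}$ after the truncation. By Chernoff's bound, a view has squared norm above $2/q$ with probability at most $\exp(-nq/(3\mu_0r))$. Also $\|z\|\le1/q\le n$ always. So (\ref{eq:p}) gives $\|\E Y-G^{-1/2}\Sigma G^{-1/2}\|\le1/4$.

We have $\|Y\|\le2/(q\tau_0)$ and $\E zz^T\preceq\Sigma+\frac{\mu_1}{nq}I$. Therefore
\[
\E YY^T\preceq\frac2{q\tau_0}\Big(1+\frac{\mu_1}{nq\tau_0}\Big)I,
\]
and the same holds for $\E Y^TY$. Since $1/\tau_0\le Ckr$, Bernstein's inequality shows that the average of $N_1$ copies of $Y$ is within $1/4$ of $\E Y$ with high probability. Then $-G/2\preceq\widehat\Sigma-\Sigma\preceq G/2$.

On the kernel of $\Sigma$ the quadratic form of $\widehat\Sigma$ is at most $\tau_0/2$, so $\dim V\le\rank\Sigma\le kr$. For a unit vector $v\perp V$, Lemma~\ref{lem:mass} gives
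\[
\lambda_0\|P_iv\|^2\le v^T\Sigma v\le2v^T\widehat\Sigma v+\tau_0\le2\tau_0=\eta^2\lambda_0 .\qedhere
\]
\end{proof}

Write $\bar x=\Pi x$, $\bar\S_j=\Pi\S_j$ and $D=\dim V$, and identify $V$ with $\R^D$. For $v\in\S_j$ we have $\|\bar x-\bar v\|\ge\|x-v\|-\eta(\|x\|+\|v\|)\ge(1-\eta)\|x-v\|-2\eta$. Hence
\begin{equation}\label{eq:far}
\dist(\bar x,\bar\S_j)\ge\epsilon_0/2\qquad\mbox{on $F_i$, for all $j\ne i$.}
\end{equation}

\section{Local Neighborhoods}\label{sec:nbr}

Let $x,y$ be independent columns and let $\iota=\sqrt{-1}$. The test has parameters $\chi\in\{-1,\iota\}$, integers $1\le t\le T/18$, and numbers $\gamma,\tau\in(0,1)$. They are chosen in Lemma~\ref{lem:test}. Take $T+2$ views $z_s$ of $x$ and $z_s'$ of $y$, and keep the last two for Section~\ref{sec:local}. Define
\begin{equation}\label{eq:u}
u=\bar x+\chi\bar y,\qquad u_s=\Pi z_s+\chi\Pi z_s'+2\sigma g_s\quad(1\le s\le T).
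\end{equation}
Here the $g_s$ are fresh standard Gaussian vectors in $\R^{2D}=\C^D$, and
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac{2\mu_1}{nq}\le\frac{2\mu_1(T+2)}{np}.
\end{equation}
Given $x$ and $y$, the $u_s$ are independent with mean $u$. As a vector in $\R^{2D}$, the part $\Pi z_s+\chi\Pi z_s'$ has covariance at most $\sigma^2I$. So $u_s$ has real covariance at most $5\sigma^2I$, and
\begin{equation}\label{eq:second}
\E[u_su_s^*\mid x,y]\preceq uu^*+10\sigma^2I .
\end{equation}

The tensor $u^{\otimes t}$ has $D^t$ entries, which is too many to store. However, $u$ lies in one of $k^2$ subspaces of dimension at most $2r$. For each $s\le t$, the tensor $u^{\otimes s}$ therefore lies in a fixed space of dimension at most
\[
R:=k^2\binom{2r+t}{t}.
\]
We find the important part of this space by the nested projections of \cite{ll}. Let $M=\E(uu^*)^{\otimes t}$.

\begin{lemma}\label{lem:proj}
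Suppose $10\sigma^2\le1$ and $D,2^T,R,1/\tau\le H^C$. From $H^{C'}\log n$ columns one can compute, in time $(nH)^{C'}$, a linear map $\Lambda$ on $(\C^D)^{\otimes t}$ with orthonormal rows. It can be applied to any $v_1\otimes\dots\otimes v_t$ in time $H^{C'}$. With high probability, $f:=(I-\Lambda^*\Lambda)u^{\otimes t}$ satisfies
\[
\E ff^*\preceq4\tau I,\qquad\E\|f\|^2\le4\tau R,
\]
and $\rank\Lambda\le\min\{R,\ 4\|M\|_F^2/\tau^2\}$.
\end{lemma}
\begin{proof}
Put $\theta=\tau/(2\cdot4^tR)$ and $\Lambda_0=1$. Given $\Lambda_{s-1}$, let
\[
\psi_s=(\Lambda_{s-1}\otimes I)u^{\otimes s},\qquad M_s=\E\psi_s\psi_s^* .
\]
Replacing the $2s$ copies of $u$ in $\psi_s\psi_s^*$ by $u_1,\dots,u_{2s}$ gives an unbiased estimator of $M_s$. Since $\|u\|\le2$, (\ref{eq:second}) bounds the second moments of its entries by $5^{2s}$. By {\bf (E)}, fresh columns give $\widehat M_s$ with $\|\widehat M_s-M_s\|\le\theta$.

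Let the rows of $Q_s$ be the adjoints of the orthonormal eigenvectors of $\widehat M_s$ with eigenvalue above $\theta_s$, where $\theta_s=\theta$ for $s<t$ and $\theta_t=\tau$. Set $\Lambda_s=Q_s(\Lambda_{s-1}\otimes I)$ and $\Lambda=\Lambda_t$. By Weyl's inequality, $Q_s$ has at most $\rank M_s\le R$ rows. So each $M_s$ has size at most $RD$, and $\Lambda$ is applied to a product tensor by $t$ small matrix multiplications.

Let $f_s=(I-\Lambda_s^*\Lambda_s)u^{\otimes s}$. We have the orthogonal decomposition
\[
f_s=f_{s-1}\otimes u+f_s',\qquad f_s'=(\Lambda_{s-1}\otimes I)^*(I-Q_s^*Q_s)\psi_s .
\]
The matrix $\E f_s'f_s'^*$ has norm at most $\theta_s+\theta$ and rank at most $R$. For $s<t$ this gives $\E\|f_s\|^2\le4\E\|f_{s-1}\|^2+2\theta R$, and hence $\E\|f_s\|^2\le4^s\theta R$. In particular $\E\|f_{t-1}\otimes u\|^2\le\tau/2$. Thus $\|\E ff^*\|\le2(\tau/2+\tau+\theta)\le4\tau$. The bound on $\E\|f\|^2$ follows because $\E ff^*$ has rank at most $R$.

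Finally, $M_t$ has at least $\rank\Lambda$ eigenvalues above $\tau/2$, and $\|M_t\|_F\le\|M\|_F$.
\end{proof}

\begin{algorithm}[t]
\caption{- Neighbor Test}\label{alg:test}
{\bf Input:} two incomplete columns $x,y$, the map $\Lambda$, and $\chi,t,T,\gamma$.

{\bf Steps:}
\begin{enumerate}
\item Form $u_1,\dots,u_T$ as in (\ref{eq:u}).
\item Compute $W=\max_{s_1<\dots<s_t}\|\Lambda(u_{s_1}\otimes\dots\otimes u_{s_t})\|$.
\item Accept $y$ as a neighbor of $x$ if $W\le\gamma$.
\end{enumerate}
\end{algorithm}

The test is stated in Algorithm~\ref{alg:test}. Its statistic $W$ is not concentrated. The purpose of the maximum and of the added Gaussian noise is to make $W$ an overestimate of its noiseless value.

\begin{lemma}\label{lem:W}
We have $\P(W<\|\Lambda u^{\otimes t}\|\mid x,y)\le e^{-T/72}$. For any event $E$ determined by $x$, $y$ and their labels,
\[
\E[W^2\1_E]\le\binom Tt\,\rank\Lambda\ \big\|\E[\1_E(uu^*+10\sigma^2I)^{\otimes t}]\big\| .
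\]
\end{lemma}
\begin{proof}
Condition on $x,y$, and let $L$ be a real linear functional of norm one. By Chebyshev's inequality, $L(u_s-u-2\sigma g_s)\ge-2\sigma$ with probability at least $3/4$. Independently, $L(g_s)\ge1$ with probability at least $0.15$. So $\P(L(u_s)\ge L(u))\ge1/9$. Taking a subgradient at $u$ shows that $\P(\Phi(u_s)\ge\Phi(u))\ge1/9$ for every convex function $\Phi$.

Now scan $u_1,\dots,u_T$ in order. Having selected $u_{s_1},\dots,u_{s_m}$ with $m<t$, put
\[
\Phi(v)=\|\Lambda(u_{s_1}\otimes\dots\otimes u_{s_m}\otimes v\otimes u^{\otimes(t-m-1)})\|,
\]
and select the next $u_s$ for which $\Phi(u_s)\ge\Phi(u)$. If $t$ vectors are selected, then $W\ge\|\Lambda u^{\otimes t}\|$. This fails with probability at most $\P(\mathrm{Binomial}(T,1/9)\le T/18)\le e^{-T/72}$.

For the second claim, bound the maximum of the squares by their sum. Then use (\ref{eq:second}) and the conditional independence of the $u_s$.
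\end{proof}

With $\chi=-1$, the statistic is small when $x$ and $y$ are close, and this is exponentially rare in $r$. With $\chi=\iota$ the columns need not be close. If $\xi_a$ and $\xi_a'$ are independent with the same centered law, the first two moments of $\xi_a+\iota\xi_a'$ vanish. The next lemma turns this cancellation into a bound on tensor powers.

\begin{lemma}\label{lem:cancel}
Let $\xi,\xi'$ be independent copies of a vector as in the definition of $\kappa$. Let $v=A(\xi+\iota\xi')/\sqrt r$ with $\|A\|\le1$, and let $h=t/r\le1$. Then
\[
\|\E(vv^*)^{\otimes s}\|\le e^t(25h^{2/3})^s\qquad(0\le s\le t).
\]
\end{lemma}
\begin{proof}
We may take $A=I$. Put $\upsilon=\xi+\iota\xi'$. The subgaussian tail bound gives $\E\xi_a^{2l}\le2\cdot2^ll!$, and so $\E|\upsilon_a|^{2l}\le2\cdot4^ll!$.

Let $\Theta$ be a unit tensor of order $s$. Expand in monomials indexed by $m=(m_1,\dots,m_r)$:
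\[
\langle\Theta,\upsilon^{\otimes s}\rangle=\sum_{m_1+\dots+m_r=s}c_m\prod_a\frac{\upsilon_a^{m_a}}{\sqrt{m_a!}} .
\]
Each monomial collects $s!/\prod_am_a!$ entries of $\Theta$, so $\sum|c_m|^2\le s!$ by Cauchy--Schwarz. Let $\vartheta=h^{1/6}/5$, let $\phi_a=(\vartheta^l\upsilon_a^l/\sqrt{l!})_{0\le l\le s}$, and let $G_a=\E\phi_a\phi_a^*$. By independence,
\[
\vartheta^{2s}\,\E|\langle\Theta,\upsilon^{\otimes s}\rangle|^2\le s!\,\|G_1\otimes\dots\otimes G_r\|=s!\prod_a\|G_a\| .
\]
Write $G_a=\left(\begin{smallmatrix}1&b^*\\b&B\end{smallmatrix}\right)$. Since $\vartheta\le1/5$ and $\E\upsilon_a=\E\upsilon_a^2=0$,
\[
\|B\|\le\sum_{l\ge1}2(4\vartheta^2)^l\le\frac12,\qquad\|b\|^2\le\sum_{l\ge3}2(4\vartheta^2)^l\le153\,\vartheta^6 .
\]
The inequality $2\|b\|\,a_0a_1\le2\|b\|^2a_0^2+a_1^2/2$ then gives $\|G_a\|\le1+2\|b\|^2\le e^h$. So the product of the norms is at most $e^t$. Finally $s!\,\vartheta^{-2s}r^{-s}\le(25h^{2/3})^s$.
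\end{proof}

For a number $0<\alpha<1$, define
\begin{equation}\label{eq:zeta}
\lambda_1:=\frac{\nu_0^2}{8r}\Big(\frac{\alpha}{8k}\Big)^3,\qquad\zeta:=\frac{\eta^2\alpha\lambda_1}{16}.
\end{equation}

\begin{lemma}\label{lem:test}
There are a number $\alpha\ge H^{-C}$ and parameters meeting the hypotheses of Lemma~\ref{lem:proj} such that, when that lemma succeeds, for every $i$
\begin{align}
\P(x\in F_i,\ \ell(y)=i,\ W\le\gamma)&\ge\alpha,\label{eq:yes}\\
\P(x\in F_i,\ \ell(y)\ne i,\ W\le\gamma)&\le\zeta.\label{eq:no}
\end{align}
\end{lemma}
\begin{proof}
We give two choices of parameters. Both have $e^{-T/72}\le\zeta/2$. By Lemma~\ref{lem:W}, (\ref{eq:no}) then follows from
\begin{equation}\label{eq:no2}
\P(x\in F_i,\ \ell(y)\ne i,\ \|\Lambda u^{\otimes t}\|\le\gamma)\le\zeta/2 .
\end{equation}
Note that $\P(F_i)\ge\nu_0^2/k$.

\medskip\noindent\emph{First choice.} Let $\chi=-1$ and $\rho=\epsilon_0/100$, and set
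\[
\alpha=\tfrac12(\nu_0^2/k)^2(\rho/5)^r,\qquad t=\lceil C(r+\log k)\rceil,\qquad T=18t,
\]
\[
\gamma=\tfrac12(\epsilon_0/2)^t,\qquad\tau=\zeta\gamma^2/(8R).
\]
As $\log(1/\zeta)=O(r+\log k)$, a large constant in $t$ gives $e^{-T/72}\le\zeta/2$. By (\ref{eq:p}), (\ref{eq:sigma}) and $\mu_1\le\mu_0r$, we have $10\sigma^2\le\rho^2$. Also $R\le k^24^r2^t$. So $1/\alpha$, $2^T$, $R$ and $1/\tau$ are at most $(ke^r)^C$.

If $x\in F_i$ and $\ell(y)\ne i$, then (\ref{eq:far}) gives $\|\Lambda u^{\otimes t}\|\ge\|u\|^t-\|f\|\ge2\gamma-\|f\|$. Since $\P(\|f\|\ge\gamma)\le4\tau R/\gamma^2=\zeta/2$, we obtain (\ref{eq:no2}).

Let $E$ be the event that $x,y\in F_i$ and $\|x-y\|\le\rho$. The unit ball of $\S_i$ can be split into at most $(5/\rho)^r$ cells of diameter at most $\rho$. By Cauchy--Schwarz, $\P(E)\ge2\alpha$. Lemma~\ref{lem:W} and $\binom{18t}t\le49^t$ give
\[
\P(W>\gamma\mid E)\le49^tR(2\rho^2)^t/\gamma^2\le4k^24^r10^{-t}\le1/2 .
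\]
This proves (\ref{eq:yes}).

\medskip\noindent\emph{Second choice.} Suppose $\kappa<\infty$. Let $\chi=\iota$, and set
\[
\alpha=\tfrac12(\nu_0^2/k)^2,\qquad T=\lceil72\log(2\kappa/\zeta)\rceil,\qquad\Gamma=r/T .
\]
Then $T\le C\log(2kr\kappa)$. Let $\Gamma_0$ be a large constant. If $\kappa=\infty$ or $\Gamma<\Gamma_0$, then $ke^r\le H^C$, and the first choice proves the lemma. So assume $\Gamma\ge\Gamma_0$, in which case $H=2kr\kappa$ and $e^T\le H^C$.

Let $t$ be the least even integer that is at least $7T/\log\Gamma$, and set
\[
h=t/r,\qquad\gamma=\tfrac12(\epsilon_0/2)^t(h/11)^{t/4},\qquad\tau=\zeta\gamma^2/(8k).
\]
For large $\Gamma_0$ we have $t\le T/18$ and $\Gamma^{-3/2}\le h\le\Gamma^{-1}$. By (\ref{eq:p}) and (\ref{eq:sigma}), $\sigma^2\le1/\Gamma\le h^{2/3}$. Moreover $h^{-t}\le\Gamma^{3t/2}\le e^{11T}r^3$ and $R\le k^2(3e/h)^t$. So the hypotheses of Lemma~\ref{lem:proj} hold.

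To prove (\ref{eq:no2}), fix $j\ne i$. Let $B$ project onto the orthogonal complement of $\bar\S_j$ in $\bar\S_i+\bar\S_j$, so that $\rank B\le r$. Let $g,g'$ be independent ${\cal N}(0,B)$ vectors, and put $\Theta=\E g^{\otimes t}/(t-1)!!$. The Gaussian moment formula gives $\langle\Theta,v^{\otimes t}\rangle=(v^TBv)^{t/2}$ for real $v$, and hence for complex $v$. It also gives
\[
\|\Theta\|^2=\frac{\E\langle g,g'\rangle^t}{((t-1)!!)^2}=\frac{\E\|g\|^t}{(t-1)!!}\le\frac{(2r)^{t/2}}{(t/2)!}\le(11/h)^{t/2}.
\]
If $x\in F_i$ and $\ell(y)=j$, then $B\bar y=0$. So $u^TBu=\|B\bar x\|^2\ge(\epsilon_0/2)^2$ by (\ref{eq:far}). For the unit tensor $\Theta_j=\Theta/\|\Theta\|$ it follows that $|\langle\Theta_j,u^{\otimes t}\rangle|\ge2\gamma$, whence
\[
\|\Lambda u^{\otimes t}\|\ge2\gamma-|\langle\Theta_j,f\rangle| .
\]
Now $\P(|\langle\Theta_j,f\rangle|\ge\gamma)\le4\tau/\gamma^2=\zeta/(2k)$. Summing over $j$ gives (\ref{eq:no2}).

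To prove (\ref{eq:yes}), we first bound $\rank\Lambda$. For $\|v\|\le1$, the definition of $\kappa$ gives
\[
\E\langle x,v\rangle^{2t}\le2\kappa\,2^tt!/r^t\le2\kappa(2h)^t .
\]
If $u'$ is an independent copy of $u$, then $\langle u,u'\rangle$ is a sum of four inner products of this kind. Hence $\|M\|_F^2=\E|\langle u,u'\rangle|^{2t}\le2\kappa(32h)^t$. The powers of $h$ cancel in the rank bound of Lemma~\ref{lem:proj}, leaving
\[
\rank\Lambda\le\kappa k^2\zeta^{-2}C^t .
\]
Let $E$ be the event that $x,y\in F_i$, so that $\P(E)\ge2\alpha$. On $E$, the law of $(x,y)$ is at most $\kappa^2$ times that of $(A_i\xi,A_i\xi')/\sqrt r$. Expand the tensor power and apply Lemma~\ref{lem:cancel} with $A=\Pi A_i$:
\[
\big\|\E[\1_E(uu^*+10\sigma^2I)^{\otimes t}]\big\|\le\kappa^2e^t(25h^{2/3}+10\sigma^2)^t\le\kappa^2(Ch^{2/3})^t .
\]
On the other hand $\gamma^2\ge(ch^{1/2})^t$. Lemma~\ref{lem:W} and Markov's inequality therefore give
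\[
\P(E,\ W>\gamma)\le2^T\kappa^3k^2\zeta^{-2}(C_1h^{1/6})^t,
\]
where $C_1$ depends only on $\epsilon_0$. For large $\Gamma_0$ we have $(C_1h^{1/6})^t\le\Gamma^{-t/7}\le e^{-T}$. Since $\zeta\le\alpha\le k^{-2}$, we also have $\kappa^3k^2\zeta^{-2}\le\alpha(\kappa/\zeta)^4\le\alpha e^{T/18}$. So $\P(E,\ W>\gamma)\le\alpha$, which proves (\ref{eq:yes}).
\end{proof}

\section{Local Subspaces}\label{sec:local}

Draw $\lceil C\alpha^{-1}\log(nk)\rceil$ columns as \emph{seeds} and fix their views. For a given seed, let $E$ be the event that a fresh column $y$ is accepted as its neighbor. Conditionally on the seed and its views, put
\[
\pi=\P(E),\qquad K=\E[\bar y\bar y^T\1_E].
\]
The two unused views of $y$ give the unbiased estimator $\1_E(\Pi z'_{T+1})(\Pi z'_{T+2})^T$ of $K$. In coordinates on $V$, its entries have second moment at most $(1+\sigma^2)^2\le4$. By {\bf (E)}, $H^C\log n$ columns give, with high probability and for all seeds at once, estimates with
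\[
|\widehat\pi-\pi|\le\alpha/8,\qquad\|\widehat K-K\|\le\eta^2\lambda_1/4 .
\]
Discard the seeds with $\widehat\pi<\alpha/4$. Each remaining seed gives a \emph{candidate} $\widehat P$, the projection in $\R^n$ onto the eigenvectors of $\widehat K$ with eigenvalue above $\eta^2\lambda_1/2$.

Say that $\widehat P$ \emph{covers} $\S_j$ if $\|(I-\widehat P)P_j\|\le2\eta$, and that it \emph{matches} $\S_j$ if $\|\widehat P-P_j\|\le2\eta$. A candidate that covers $\S_j$ has rank at least $r_j$, and it matches $\S_j$ exactly when its rank equals $r_j$.

\begin{lemma}\label{lem:cand}
Suppose the estimates are as accurate as stated. Then every candidate covers some $\S_j$. With high probability, every $\S_i$ is matched by some candidate.
\end{lemma}
\begin{proof}
A remaining seed has $\pi\ge\alpha/8$, so $\P(E,\ \ell(y)=j)\ge\alpha/(8k)$ for some $j$. For any such $j$, Lemma~\ref{lem:mass} gives $K\succeq\lambda_1\Pi P_j\Pi$. A unit vector $v$ with $\widehat Pv=0$ has $v^TKv\le\eta^2\lambda_1$, and hence $\|P_j\Pi v\|\le\eta$. By Lemma~\ref{lem:global}, $\|P_jv\|\le2\eta$. So $\widehat P$ covers $\S_j$.

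Call a seed \emph{good for $i$} if it lies in $F_i$ and
\[
\P(E,\ \ell(y)=i)\ge\alpha/2,\qquad\P(E,\ \ell(y)\ne i)\le4\zeta/\alpha=\eta^2\lambda_1/4 .
\]
By (\ref{eq:yes}), a seed lies in $F_i$ and satisfies the first inequality with probability at least $\alpha/2$. By (\ref{eq:no}) and Markov's inequality, it lies in $F_i$ and violates the second with probability at most $\alpha/4$. So with high probability there is a good seed for every $i$.

Such a seed is not discarded, and its candidate covers $\S_i$. Its matrix $\widehat K$ is within $\eta^2\lambda_1/2$ of $\E[\bar y\bar y^T\1_{E,\,\ell(y)=i}]$, which has rank at most $r_i$. So its candidate has rank at most $r_i$ and matches $\S_i$.
\end{proof}

\section{Subspace Refinement}\label{sec:refine}

Go through the candidates in order of increasing rank. Keep $\widehat P$ unless $\|(I-\widehat P)\widehat P'\|\le4\eta$ for some candidate $\widehat P'$ that has already been kept.

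\begin{lemma}\label{lem:prune}
Exactly $k$ candidates are kept, one matching each subspace.
\end{lemma}
\begin{proof}
By {\bf A3}(i), $\|(I-P_j)P_i\|\ge\epsilon_0>8\eta$ for $i\ne j$. In particular, no candidate matches two subspaces. We show by induction that the kept candidates match distinct subspaces, and that these include every subspace matched by a candidate processed so far.

Let the next candidate $\widehat P$ cover $\S_j$, where $\S_j$ is the subspace it matches if there is one. If a kept $\widehat P'$ matches $\S_j$, then $\|(I-\widehat P)\widehat P'\|\le4\eta$ and $\widehat P$ is discarded.

Otherwise no candidate matching $\S_j$ has been processed yet. One exists and has rank $r_j$, so $\rank\widehat P\le r_j$ and $\widehat P$ matches $\S_j$. If $\widehat P$ were discarded because of a kept candidate matching $\S_i$, with $i\ne j$, we would have $\|(I-P_j)P_i\|\le8\eta$. So $\widehat P$ is kept.
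\end{proof}

\section{Full Matrix Completion}\label{sec:full}

We now pass from approximate subspaces to exact ones. We use the following theorem, proved in \cite[Theorem 1.1]{hariri} and in \cite[Theorem 1]{yan}.

\begin{lemma}\label{lem:mc}
There is an absolute constant $C_*$ with the following property. Let $Z$ be a fixed nonzero $m\times m$ matrix, $m\ge2$, such that the projections onto its row and column spaces have all diagonal entries at most $b$. Observe each entry independently with probability $q\ge C_*b\log(2m)$. Then, with probability at least $1-m^{-3}$, $Z$ is the unique matrix of least nuclear norm that agrees with the observations.
\end{lemma}

Both sources are recent preprints. Chen's theorem \cite{chen}, which has $\log^2$ in place of $\log$, can be used instead at the price of squaring $\log(nk)$ in (\ref{eq:p}) and (\ref{eq:N}).

We also need a standard estimate. Let $B$ have $n$ rows $b_a$ and at most $r+1$ columns, with $\|B\|\le3$ and $\|b_a\|^2\le2\mu_0r/n$. Let $\omega$ contain each index independently with probability $q\ge p/2$. Apply Bernstein's inequality to the terms $(\1_{a\in\omega}/q-1)b_ab_a^T$. Their norms and their total variance are at most $18\mu_0r/(nq)$. By (\ref{eq:p}),
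\begin{equation}\label{eq:embed}
\|q^{-1}B_\omega^TB_\omega-B^TB\|\le\eta^2\qquad\mbox{with probability at least }1-(nk)^{-\beta-8}.
\end{equation}

Let $\widehat U_j$ be an orthonormal basis for the candidate that matches $\S_j$. Aligning principal vectors gives an orthonormal basis $U_j$ of $\S_j$ with $\|\widehat U_j-U_j\|\le3\eta$. Among the matrices whose rows have squared norm at most $\mu_0r/n$, compute one, $\widetilde U_j$, that is closest to $\widehat U_j$ in spectral norm. This is a convex program for which $U_j$ is feasible, so $\|\widetilde U_j-U_j\|\le6\eta$.

Take $N_2=\lceil C\log(nk)/(p\lambda_0)\rceil$ fresh columns and two views of each. By (\ref{eq:p}), $N_2\le nk$. Using the index set $\omega$ of the first view of $x$, compute
\[
d_j(x)=\min_{\|a\|\le1}q^{-1/2}\|(x-\widetilde U_ja)_\omega\| .
\]
Assign $x$ to group $i$ if $i$ is the only index with $d_i(x)\le\epsilon_0/2$. Complete each group from its second views by nuclear norm minimization.

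\begin{lemma}\label{lem:exact}
With probability at least $1-3(nk)^{-\beta-4}$, the completed group $i$ has column space $\S_i$ for every $i$.
\end{lemma}
\begin{proof}
Apply (\ref{eq:embed}) to $B=[x,\widetilde U_j]$ for all $N_2k$ pairs of a column and an index. With high probability, every pair satisfies
\[
|d_j(x)-\dist(x,\S_j)|\le(\sqrt2+6)\eta<\epsilon_0/2 .
\]
Group $i$ then contains only columns with label $i$, and it contains every column in $F_i$. Let $Z_i$ be the matrix of its complete columns.

Let $G_i=\E[xx^T\1_{F_i}]$, so that $G_i\succeq\lambda_0P_i$ by Lemma~\ref{lem:mass}. On $\S_i$, the matrices $G_i^{-1/2}xx^TG_i^{-1/2}\1_{F_i}$ have mean $I$, and their norm and second moment are at most $1/\lambda_0$. Bernstein's inequality gives $Z_iZ_i^T\succeq\frac12N_2\lambda_0P_i$ for all $i$, with high probability. Thus $Z_i$ has column space $\S_i$, and the projection onto its row space has diagonal entries at most $2/(N_2\lambda_0)$.

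The second index sets are independent of the columns and of the assignment. For the analysis only, pad $Z_i$ with zeros to an $m\times m$ matrix, where $m=\lceil(nk)^{\beta+2}\rceil$, and sample the added entries at rate $q$. Lemma~\ref{lem:mc} applies with $b=\max\{\mu_0r/n,\ 2/(N_2\lambda_0)\}$. Any competitor to $Z_i$ in the original problem can be padded to a competitor of the same nuclear norm. So each $Z_i$ is recovered, except with total probability $km^{-3}$.
\end{proof}

It remains to complete a column $x$ with observed set $\omega$. Find a subspace $\S_j$ that contains a vector agreeing with $x$ on $\omega$, and output that vector.

\begin{lemma}\label{lem:column}
With high probability, $x$ is the only vector in $\S_1\cup\dots\cup\S_k$ that agrees with $x$ on $\omega$.
\end{lemma}
\begin{proof}
Condition on $\ell(x)=i$. By {\bf A3}(i), there is a fixed $y\in\S_i$ with $\|y\|\le1$ and $\dist(y,\S_j)\ge\epsilon_0$ for all $j\ne i$. The matrices $U_i$ and $[y,U_j]$ have least singular value at least $\epsilon_0/3>\eta$. By (\ref{eq:embed}), with high probability they all keep full column rank when restricted to $\omega$.

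A vector of $\S_i$ is then determined by its entries on $\omega$. For $j\ne i$, the vectors of $\S_i$ that agree on $\omega$ with a member of $\S_j$ form a subspace that omits $y$. This proper subspace of $\S_i$ is independent of $x$, so by {\bf A3}(ii) it contains $x$ with probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The procedure uses $N_1+N_2+H^C\log n$ columns, which (\ref{eq:N}) provides. One neighbor test costs at most $2^T\le H^C$ applications of $\Lambda$, and every matrix and convex program has size $(nH)^{O(1)}$. We have excluded fewer than $16$ events, each of probability at most $(nk)^{-\beta-4}$. Lemma~\ref{lem:column} enters only through this union bound, so it also covers the columns used in earlier steps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Let $g$ be standard Gaussian in $\R^r$. Multiply each column by an independent copy of $\|g\|/(2\sqrt r)$ conditioned to lie in $[1/4,1]$. The conditioning event has probability at least an absolute constant $c$. Given the label $i$, the new law is at most $1/c$ times that of $U_ig/(2\sqrt r)$. Hence $\kappa=O(1)$, and {\bf A1} and {\bf A3} hold with smaller constants.

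We also have $\P(\|x\|_\infty^2>\mu_1/n)\le(2n/c)e^{-2\mu_1/\mu_0}$. Take $\mu_1=C'\mu_0\log(nk)$, and condition each component on $\|x\|_\infty^2\le\mu_1/n$. This gives {\bf A2} and changes $\kappa$ and $\nu_0$ by at most a factor of two. The procedure reads at most $(nk)^C$ columns, with $C$ independent of $C'$. For large $C'$, the conditioning changes their joint law by at most $(nk)^{-\beta-1}$ in total variation. Apply Theorem~\ref{thm:main} with $\beta+1$, and undo the scaling.
\end{proof}

\section{Limits of the Result}\label{sec:limits}

The term $\mu_0r\log n$ in (\ref{eq:p}) cannot be reduced, by the block example of \cite{ct}. Take $k=1$, and let the columns of $U$ be normalized indicators of $r$ disjoint blocks of length $n/(\mu_0r)$. Let $x=U\xi/\sqrt r$ with $\xi$ uniform on $[-1,1]^r$. Then $\mu_1=\mu_0$ and $\kappa=1$, and {\bf A3}(ii) holds because $\langle v,\xi\rangle$ has density at most $1/\sqrt2$ for unit $v$ \cite{ball}. With probability $(1-p)^{n/(\mu_0r)}$ a column is unobserved on the first block and cannot be completed. For $p\le1/2$, failure probability $n^{-\beta}$ thus requires $p\ge\beta\mu_0r\log(n)/(2n)$.

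As for the number of columns, the subspaces have $kr(n-r)$ degrees of freedom, so the usual parameter count calls for $N$ of order $kr/p$. The first term of (\ref{eq:N}) is within a logarithmic factor of this when $np\ge\mu_1kr$. At the lowest sampling rate it can lose a further factor of $k$. If running time is ignored, that factor can be replaced by a logarithm.

\begin{theorem}\label{thm:slow}
Assume {\bf A1}--{\bf A3}, (\ref{eq:p}), and $p\ge C\mu_1r\log(2k)/n$. With no bound on running time, the recovery guarantee of Theorem~\ref{thm:main} holds for
\[
N\ge Ckn\log(2k)+H^C\log n .
\]
\end{theorem}
\begin{proof}
Since $N_2\le nk$, only Section~\ref{sec:global} must be replaced. The later steps need only $\dim V\le H^C$ and $\|(I-\Pi)P_i\|\le\eta$.

Put $a=\nu_0/k$ and $\theta=\eta\nu_0/(4\sqrt r)$. Take an odd number $T=O(\log(2k))$ of views, with $(2/5)^T\le a/64$. For a unit vector $v$, each $\langle v,z_s\rangle$ has conditional variance at most $\mu_1T/(np)\le\theta^2/100$. By Chebyshev's inequality, the median of these $T$ numbers is within $\theta/2$ of $\langle v,x\rangle$, except with probability $2^T25^{-T/2}\le a/64$. Let $\pi(v)$ be the probability that the median exceeds $\theta$ in absolute value. Using {\bf A3}(ii) with $s=\nu_0/2$ for the second line, we get
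\begin{align*}
\max_i\|P_iv\|\le\theta/2\quad&\Longrightarrow\quad\pi(v)\le a/64,\\
\max_i\|P_iv\|\ge\eta\quad&\Longrightarrow\quad\pi(v)\ge a/4 .
\end{align*}

Let $\widehat\pi(v)$ be the empirical frequency on $m=\lceil Ckn\log(2k)\rceil$ columns. On any $2m$ columns the events are determined by the signs of $4mT$ affine functions of $v$. So they form at most $S=(8emT/n)^n$ patterns. The relative Vapnik--Chervonenkis inequality \cite[Theorem 5.1]{bbl} states that, with probability at least $1-2\delta$, every $v$ satisfies
\[
|\widehat\pi(v)-\pi(v)|\le2\sqrt{\Delta\max\{\pi(v),\widehat\pi(v)\}},\qquad\Delta=\frac{\log(4S/\delta)}{m}.
\]
For $2\delta=(nk)^{-\beta-4}$ and large $C$, we have $\Delta\le a/400$. Then $\widehat\pi(v)<a/8$ in the first case above, and $\widehat\pi(v)\ge a/8$ in the second.

Start with $V=\{0\}$. While exhaustive search finds a unit vector $v\perp V$ with $\widehat\pi(v)\ge a/8$, add it to $V$. The added vectors are orthonormal, and each has $\sum_i\|P_iv\|^2>\theta^2/4$. So there are at most $4kr/\theta^2=O(kr^2)$ of them. At termination, $\|P_iv\|<\eta$ for all $i$ and all unit $v\perp V$.
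\end{proof}

The ideal statement would be that $O(kr\log(nk)/p)$ columns and time polynomial in $n$ and $k$ suffice for every distribution satisfying {\bf A1}--{\bf A3}. We have neither proved nor refuted it. The efficient procedure may use a factor of $k$ more columns, and both procedures have the additive term $H^C\log n$. That term is exponential in $r$ for distributions with very large $\kappa$. Its exponent is large and has not been optimized, and we make no claim about practical performance.

\end{document}
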